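\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Zed}{\mathbb{Z}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\CTL}{\ensuremath{\mathrm{CTL}}\xspace}
\newcommand{\CTLS}{\ensuremath{\mathrm{CTL}^*}\xspace}
\newcommand{\CTLZ}{\ensuremath{\mathrm{CTL}(\Zed)}\xspace}
\newcommand{\CTLSZ}{\ensuremath{\mathrm{CTL}^*(\Zed)}\xspace}
\newcommand{\SAT}[1]{\ensuremath{\mathrm{SAT}(#1)}}
\newcommand{\exptime}{\textsc{ExpTime}\xspace}
\newcommand{\twoexptime}{\textsc{2ExpTime}\xspace}
\newcommand{\X}{\mathsf{X}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
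\newcommand{\Rel}{\mathbin{\mathsf{R}}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Copy}{\mathrm{Copy}}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\Low}{\mathrm{Low}}
\newcommand{\Stab}{\mathrm{Stab}}

\title{Integer Constraints on Infinite Trees:\\ From \CTLSZ Back to \CTLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Demri and Quaas that the satisfiability problem for \CTLSZ
(\CTLS with order constraints and constants over the integers) is \twoexptime-complete.
The proof is an explicit polynomial-time reduction to propositional \CTLS. It constructs no automata,
and its correctness rests on the finite model property of \CTLS. The same reduction yields the \exptime
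upper bounds for \CTLZ and for the nonemptiness of Rabin tree constraint automata.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper is about the satisfiability problem for \CTLSZ, the extension of \CTLS in which every
world gives integer values to variables, and atomic formulae compare these values with each other and
with constants. A comparison may involve values a few steps ahead on the current path. For instance,
$\A\G(z = \X z \wedge z < \X x \wedge \X x < x)$ asks $x$ to decrease forever while it stays above a
fixed value. This formula has a model over $\Rat$ and none over $\Zed$, although no finite part of a
model shows the obstruction.

Over $\Rat$ it is enough to record the order between neighbouring values, see
e.g.~\cite{BC02,DD07,Gas09}. Over $\Zed$, fragments were decided first~\cite{BG06}. Carapelle, Kartzow
and Lohrey~\cite{CKL16} then proved the full logic decidable, with no elementary bound, and Demri and
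Quaas~\cite{DQ25} proved it \twoexptime-complete. Their proof introduces tree constraint automata and
translates formulae into them, by means of a special form, a Safra construction for constraint automata
and a product of Rabin automata. To test nonemptiness, it builds a further Rabin automaton that forbids
certain infinite chains, and it justifies this test by analysing sequences of inequalities that travel
up and down the tree, following~\cite{LOS20}. To our knowledge no other proof of the upper bound has
appeared.

We prove the same theorem (Theorem~\ref{thm:main}), for the same logic and with constants in binary,
by translating each \CTLSZ formula directly into an equisatisfiable \CTLS formula of polynomial size.
Comparisons become propositional variables. The only fact about $\Zed$ that the translation adds to the
order axioms is that \emph{a nested sequence of nonempty closed intervals is eventually constant}.
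Two observations make this work.
\begin{itemize}
\item The endpoints of nested intervals may move from one variable to another, so a temporal formula
cannot name them. However, a few extra variables updated by a greedy rule follow every monotone
sequence of values (Lemma~\ref{lem:track}). The fact above then becomes a small \CTLS formula.
\item In a finite model of the translation, an interval can shrink only a bounded number $h$ of times.
If it is given length at least $2^h$, integer values can be chosen from the root downwards, and no
choice ever has to be revised (Lemmas~\ref{lem:gaps} and~\ref{lem:sound}).
\end{itemize}
The proof fills Sections~\ref{sec:registers} and~\ref{sec:reduction}. All that it imports is the
classical complexity and finite model property of \emph{propositional} \CTLS
(Proposition~\ref{prop:classical}). Section~\ref{sec:fragments} derives the two \exptime upper bounds
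of~\cite{DQ25}. Forbidding bounded monotone chains, and leaving exponentially large gaps, are both known
ideas, due to Demri and D'Souza~\cite{DD07} and to Exibard, Filiot and Khalimov~\cite{EFK21}
respectively. Section~\ref{sec:related} says in more detail what comes from where.

\section{Temporal Logics over the Integers}
\label{sec:logics}

\subsection{Constraints and Kripke Structures}

A \emph{term} $\X^i x$ is a variable $x$ preceded by $i \geq 0$ symbols $\X$. The \emph{atomic
constraints} are $t < t'$, $t = t'$ and $t = d$, for terms $t,t'$ and $d \in \Zed$. A \emph{constraint}
is a Boolean combination of these. A \emph{Kripke structure} $(W,R,v)$ consists of a set of worlds $W$,
a relation $R \subseteq W \times W$ in which every world has a successor, and an integer $v(w,x)$ for
each world $w$ and variable $x$. A \emph{path} is an infinite sequence $w_0 w_1 \cdots$ with
$(w_i,w_{i+1}) \in R$ for all $i$. On this path, the term $\X^i x$ denotes $v(w_i,x)$. We write $[a,b]$
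for the closed interval from $a$ to $b$ in the ordered set at hand.

\subsection{The Logics \texorpdfstring{\CTLSZ and \CTLS}{CTL*(Z) and CTL*}}

With $\theta$ ranging over atomic constraints, the state formulae $\phi$ and path formulae $\Phi$ of
\CTLSZ are
\[
\phi ::= \neg\phi \mid \phi \wedge \phi \mid \E\Phi
\qquad\qquad
\Phi ::= \phi \mid \theta \mid \neg\Phi \mid \Phi \wedge \Phi \mid \X\Phi \mid \Phi \U \Phi .
\]
The connectives have their usual meaning, and $\A$, $\F$, $\G$, $\mathsf{R}$ are the usual
abbreviations. The size of a formula is its number of symbols, constants being written in binary.
A \emph{model} of a state formula is a Kripke structure together with a world that satisfies the
formula, called its \emph{root}. We always assume that every world is reachable from the root.
The problem \SAT{\CTLSZ} asks whether a given state formula has a model.

Propositional \CTLS has no constraints. It has propositional variables as atomic state formulae, and
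its structures give them a truth value at each world. In both logics, the \emph{unfolding} of a model is
the tree of finite paths from its root, each node being labelled like its last world. Paths from a node
correspond to paths from its last world, so the unfolding satisfies the same formulae.

\begin{prop}[\cite{ES84,VS85,EJ99}, see also~\cite{FLL13}]
\label{prop:classical}
The satisfiability problem for propositional \CTLS is \twoexptime-complete, and every satisfiable \CTLS
formula has a finite model.
\end{prop}

\section{Formulae with Registers}
\label{sec:registers}

We begin with a routine normalisation, after which values are compared only within a world, and pass
from one world to the next only by being copied.

Let $Y$ be a finite nonempty set of variables, called \emph{registers}. A \emph{register formula} over
$Y$ is a pair $(\psi,\sigma)$. Here $\psi$ is a \CTLS state formula whose propositional variables are
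the expressions $y \leq z$ with $y,z \in Y$, and $\sigma$ is a partial map from $Y$ to $Y$. We use $<$,
$=$, $\neq$ and chains of inequalities as abbreviations. An \emph{integer model} of $(\psi,\sigma)$ is a
Kripke structure $(W,R,v)$ that satisfies $\psi$ at its root when $y \leq z$ is read at $w$ as
$v(w,y) \leq v(w,z)$, and in which
\begin{equation}
\label{eq:copy}
v(w',y) = v(w,\sigma y) \qquad \text{for all } (w,w') \in R \text{ and } y \in \dom(\sigma).
\end{equation}

\begin{prop}
\label{prop:normal}
From a \CTLSZ state formula $\phi$ one can compute in polynomial time a register formula that has an
integer model iff $\phi$ is satisfiable.
\end{prop}

\begin{proof}
\emph{Removing constants.} Let $b \geq 0$ be least such that $I = [-2^b, 2^b-1]$ contains the constants
of $\phi$. Write each integer as $c + r$, where $c$ is the point of $I$ nearest to it. This is an order
isomorphism from $\Zed$ onto the lexicographically ordered set of \emph{admissible} pairs
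$(c,r) \in I \times \Zed$, namely those in which $r > 0$ implies $c = \max I$ and $r < 0$ implies
$c = \min I$.

Introduce a variable $o$, to play the role of zero. Replace each variable of $\phi$ by one variable for
$r$ and $b+1$ variables for the binary digits of $c + 2^b$, a digit being $1$ iff its variable exceeds
$o$. Then $t < t'$ and $t = t'$ become lexicographic comparisons, while $t = d$ says that the digits are
those of $d + 2^b$ and that $r = o$. All these are constraints of polynomial size without constants,
and so is admissibility. Let $\phi_1$ be the conjunction of the rewritten formula with
$\A\G(o = \X o \wedge \text{``all pairs are admissible''})$. A model of $\phi$ gives a model of $\phi_1$
with $o = 0$. Conversely, in a model of $\phi_1$ the variable $o$ has a single value. Subtracting it
from all values preserves $\phi_1$, and decoding the pairs then gives a model of $\phi$.

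\emph{Removing look-ahead.} Let $N$ be the largest $i$ such that a term $\X^i x$ occurs in $\phi_1$.
For each variable $x$ of $\phi_1$ take registers $x_0,\dots,x_N$, and put $\sigma x_i = x_{i+1}$ for
$i < N$. Express the atomic constraints with $\leq$, and obtain $\psi$ by replacing every
$\X^i x \leq \X^j y$ with $\X^N (x_i \leq y_j)$. Under~\eqref{eq:copy}, every path $w_0 w_1 \cdots$
satisfies $v(w_N,x_i) = v(w_i,x_N)$. So $\phi_1$ and $\psi$ are equivalent once $x$ is identified with
$x_N$, and an integer model of $(\psi,\sigma)$ gives a model of $\phi_1$. Conversely, unfold a model of
$\phi_1$ and give $x_N$ the value of $x$. Give the other registers the value $0$ at the root, and define
them elsewhere by~\eqref{eq:copy}.
\end{proof}

\section{Reducing \texorpdfstring{\CTLSZ to \CTLS}{CTL*(Z) to CTL*}}
\label{sec:reduction}

Throughout this section, $(\psi,\sigma)$ is a register formula over a set $Y$ of $m$ registers. We
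construct a propositional formula $\psi^*$ that is satisfiable iff $(\psi,\sigma)$ has an integer model.

\subsection{Tracking Registers}

An example shows why new registers are needed.

\begin{exa}
The formula $\A\G(z = \X z \wedge z < \X x < y \wedge z < \X y < x)$ has no model over $\Zed$, since
along a path $x(0) > y(1) > x(2) > \cdots$ is bounded below. Over $\Rat$ it is satisfied by $z = 0$,
$x(t) = 2 + (-1)^t + \frac{1}{t+1}$ and $y(t) = 2 - (-1)^t + \frac{1}{t+1}$. Neither $x$ nor $y$ is
eventually monotone there, so it would not suffice to forbid bounded infinite descents of each variable
separately.
\end{exa}

For $i \in [1,m]$ we add \emph{trackers} $u_i$ and $\ell_i$, meant to follow upper and lower endpoints,
and registers $\bar u_i$ and $\bar\ell_i$ for their previous values. Let $Y^+$ be the enlarged set of
registers, and let $\sigma^+$ extend $\sigma$ by $\sigma^+ \bar u_i = u_i$ and
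$\sigma^+ \bar\ell_i = \ell_i$. Define
\[
\Up \;=\; \bigwedge_{y \in Y} \Big( \bigvee_{i=1}^m y = u_i \;\wedge\;
\bigwedge_{i=1}^m \Big( \big( y \leq \bar u_i \wedge \bigwedge_{k<i} y \neq u_k \big)
\rightarrow y \leq u_i \leq \bar u_i \Big) \Big).
\]
Thus the trackers $u_i$ cover the values of $Y$, and $u_i$ can neither increase nor drop past a value
that is within its reach and not taken by an earlier tracker. Let $\Low$ be the mirror image of $\Up$,
with $\ell$ in place of $u$ and all inequalities reversed. The next lemma has a mirror image too, for
$\Low$ and nondecreasing sequences.

\begin{lem}
\label{lem:track}
Consider a sequence of rational valuations of $Y^+$, writing $y(t)$ for the value of $y$ at time $t$.
Suppose that each satisfies $\Up$ and that $\bar u_i(t+1) = u_i(t)$ for all $i$ and $t$. Let
$b_0 \geq b_1 \geq \cdots$ be such that $b_t \in \{y(t) \mid y \in Y\}$ for all $t$. Then there is $j$
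such that $u_j(t) = b_t$ for infinitely many $t$, and
\[
b_{t+1} \leq u_j(t+1) \leq u_j(t) \qquad \text{for all large } t.
\]
\end{lem}

\begin{proof}
Each $b_t$ equals some $u_j(t)$. Take the least $j$ for which this happens infinitely often. Choose $T$
such that $u_j(T) = b_T$, and $u_k(t) \neq b_t$ for all $k < j$ and $t > T$. Suppose that $t \geq T$ and
$b_t \leq u_j(t)$, as is the case for $t = T$. Then $b_{t+1} \leq u_j(t) = \bar u_j(t+1)$, and $b_{t+1}$
differs from $u_k(t+1)$ for all $k<j$. So $\Up$ gives $b_{t+1} \leq u_j(t+1) \leq u_j(t)$, and the claim
follows by induction.
\end{proof}

\subsection{The Propositional Formula}

Let $\Ord$ be the Boolean formula stating that $\leq$ is total and transitive on $Y^+$, and let
\begin{align*}
\Copy &= \bigwedge_{y,z \in \dom(\sigma^+)}
 \big( \sigma^+ y \leq \sigma^+ z \rightarrow \A\X (y \leq z) \big) \wedge
 \big( \sigma^+ z < \sigma^+ y \rightarrow \A\X (z < y) \big), \\
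\Stab &= \bigwedge_{i,j \in [1,m]} \A \Big( \F\G \big( \bar\ell_i \leq \ell_i \leq u_j \leq \bar u_j \big)
 \rightarrow \F\G \big( \bar\ell_i = \ell_i \wedge u_j = \bar u_j \big) \Big), \\
\psi^* &= \psi \;\wedge\; \A\G(\Ord \wedge \Copy \wedge \Up \wedge \Low) \;\wedge\; \Stab .
\end{align*}
We regard $\psi^*$ as a formula of propositional \CTLS. It has $O(m^3)$ more symbols than $\psi$ and is
computable in polynomial time.

\begin{lem}
\label{lem:complete}
If $(\psi,\sigma)$ has an integer model, then $\psi^*$ is satisfiable.
\end{lem}

\begin{proof}
Unfold the model. We give values to the new registers from the root downwards. At each node, $\bar u_i$
is the value of $u_i$ at the parent, or $0$ at the root. Then $u_1,\dots,u_m$ are chosen in this order.
Call an integer \emph{free} if it is the value of a register of $Y$ at this node and has not yet been
chosen at this node. For $u_i$ take the greatest free integer that is at most $\bar u_i$. If there is
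none, take any free integer, or $0$ if none is left. After $m$ choices nothing is free, and so $\Up$
holds. Treat $\bar\ell_i$ and $\ell_i$ symmetrically.

Give each propositional variable $y \leq z$ its actual truth value. Then $\psi$ holds at the root, and
$\Ord$, $\Copy$, $\Up$ and $\Low$ hold everywhere. The premise of a conjunct of $\Stab$ says that the
intervals $[\ell_i,u_j]$ of $\Zed$ are eventually nonempty and nested along the path. They are then
eventually constant, so $\Stab$ holds.
\end{proof}

\subsection{From Finite Models to Integer Models}

Fix a \emph{finite} model $\K$ of $\psi^*$, with worlds $W$ and relation $R$. By $\Ord$, each world $w$
carries a total preorder $\leq_w$ on $Y^+$. We write $<_w$ for its strict part and $=_w$ for its
equivalence. By $\Copy$, for $(w,w') \in R$ and $y,z \in \dom(\sigma^+)$,
\begin{equation}
\label{eq:transfer}
y \leq_{w'} z \quad\text{iff}\quad \sigma^+ y \leq_w \sigma^+ z .
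\end{equation}
The \emph{interval graph} of $\K$ has as vertices the triples $(w,y,z)$ with $w \in W$, $y,z \in Y$ and
$y \leq_w z$. Trackers do not occur in it. It has two kinds of edges:
\begin{itemize}
\item an \emph{inclusion edge} $(w,y,z) \to (w,y',z')$ whenever $y \leq_w y' \leq_w z' \leq_w z$, which
is \emph{strict} if $y <_w y'$ or $z' <_w z$;
\item a \emph{copy edge} $(w,\sigma y,\sigma z) \to (w',y,z)$ whenever $(w,w') \in R$,
$y,z \in \dom(\sigma)$ and $y \leq_{w'} z$.
\end{itemize}

\begin{lem}
\label{lem:nocycle}
No strict edge of the interval graph lies on a cycle.
\end{lem}

\begin{proof}
Suppose that a cycle contains a strict edge. It also contains a copy edge, since inclusion edges alone
cannot undo a strict inclusion. Go round the cycle forever. The worlds at which the successive copy
edges arrive form a path $w_0 w_1 \cdots$ of $\K$.

There are rational valuations of $Y^+$ along this path that induce the preorders $\leq_{w_t}$ and
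satisfy $y(t+1) = (\sigma^+ y)(t)$ for $y \in \dom(\sigma^+)$. Indeed, at each step the copied values
are correctly ordered by~\eqref{eq:transfer}, and the others can be inserted because $\Rat$ is dense
and has no endpoints. A vertex $(w_t,y,z)$ visited at time $t$ now denotes the interval $[y(t),z(t)]$.
Copy edges preserve this interval, inclusion edges lead to a subinterval, and strict edges lead to a
proper one. Let $[a_t,b_t]$ be the interval on arrival at time $t$. These intervals are nested and not
eventually constant.

Lemma~\ref{lem:track} and its mirror image give $i$ and $j$ such that $\ell_i(t) = a_t$ infinitely
often, $u_j(t) = b_t$ infinitely often, and for all large $t$
\[
\ell_i(t) \leq \ell_i(t+1) \leq a_{t+1} \leq b_{t+1} \leq u_j(t+1) \leq u_j(t).
\]
The world $w_0$ is reachable from the root and $\F\G$ ignores finite prefixes, so $\Stab$ applies to our
path. Hence $\ell_i$ and $u_j$ are eventually constant. Each of the monotone sequences $(a_t)$ and
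$(b_t)$ therefore takes some value infinitely often, and so is eventually constant. This is a
contradiction.
\end{proof}

Next we decide how much room to leave between two registers. This is the only step that uses the
finiteness of $\K$.

\begin{lem}
\label{lem:gaps}
There is a map $g$ from the vertices of the interval graph to the nonnegative integers such that
\begin{description}
\item[(I)] $g(w,y,z) > 0$ iff $y <_w z$;
\item[(II)] $g$ does not increase along any edge;
\item[(III)] $g(w,y,p) + g(w,p,z) \leq g(w,y,z)$ whenever $y \leq_w p \leq_w z$.
\end{description}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:nocycle}, no walk uses a strict edge twice. As the graph is finite, we may define
$h(w,y,z)$ as the largest number of strict edges on a walk from $(w,y,z)$. Then $h$ does not increase
along any edge, and it decreases along strict edges. Put
\[
g(w,y,z) = \begin{cases} 2^{h(w,y,z)} & \text{if } y <_w z, \\ 0 & \text{if } y =_w z. \end{cases}
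\]
Condition (I) is immediate. Condition (II) holds because an edge from a vertex with equivalent endpoints
leads to another such vertex, by~\eqref{eq:transfer} in the case of a copy edge. For (III), there are
inclusion edges from $(w,y,z)$ to $(w,y,p)$ and to $(w,p,z)$. If $y <_w p <_w z$, both are strict, and
each summand is at most half of $g(w,y,z)$. Otherwise one summand is $0$ and (II) bounds the other.
\end{proof}

\begin{lem}
\label{lem:sound}
The register formula $(\psi,\sigma)$ has an integer model.
\end{lem}

\begin{proof}
Call a partial map $\nu$ from $Y$ to $\Zed$ \emph{$w$-spaced} if
\[
\nu(z) - \nu(y) \geq g(w,y,z) \qquad \text{for all } y,z \in \dom(\nu) \text{ with } y \leq_w z .
\]
By (I) and the totality of $\leq_w$, such a map satisfies $\nu(y) \leq \nu(z)$ iff $y \leq_w z$.

Every $w$-spaced map $\nu$ extends to a $w$-spaced map defined on all of $Y$. To add a register $p$, we
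need an integer that is at least $\nu(y) + g(w,y,p)$ for all $y \leq_w p$ in $\dom(\nu)$, and at most
$\nu(z) - g(w,p,z)$ for all $z \geq_w p$ in $\dom(\nu)$. There are finitely many of these bounds, and
they are integers. No lower bound exceeds an upper bound, since by (III)
\[
\nu(z) - \nu(y) \geq g(w,y,z) \geq g(w,y,p) + g(w,p,z).
\]
So a suitable integer exists.

Now unfold $\K$. From the root downwards, we give each node with last world $w$ a $w$-spaced map defined
on $Y$. At the root, extend the empty map. Suppose that a node with last world $w$ has received $\nu$,
and consider a child with last world $w'$. Put $\nu'(y) = \nu(\sigma y)$ for $y \in \dom(\sigma)$. If
$y \leq_{w'} z$ are in $\dom(\sigma)$, then $\sigma y \leq_w \sigma z$ by~\eqref{eq:transfer}, and (II)
for the copy edge gives
\[
\nu'(z) - \nu'(y) \geq g(w,\sigma y,\sigma z) \geq g(w',y,z).
\]
So $\nu'$ is $w'$-spaced, and we extend it to $Y$.

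The resulting tree satisfies~\eqref{eq:copy}. At every node, each comparison between registers of $Y$
has the truth value of the corresponding propositional variable. Hence $\psi$ holds at the root.
\end{proof}

\subsection{The Complexity of Satisfiability}

\begin{thm}
\label{thm:main}
The map $\phi \mapsto \psi^*$ is a polynomial-time reduction from \SAT{\CTLSZ} to \SAT{\CTLS}.
Consequently, \SAT{\CTLSZ} is \twoexptime-complete.
\end{thm}

\begin{proof}
Let $(\psi,\sigma)$ be obtained from $\phi$ by Proposition~\ref{prop:normal}. If $\phi$ is satisfiable,
then so is $\psi^*$, by Lemma~\ref{lem:complete}. If $\psi^*$ is satisfiable, then it has a finite model
by Proposition~\ref{prop:classical}. So $(\psi,\sigma)$ has an integer model by Lemma~\ref{lem:sound},
and $\phi$ is satisfiable. Proposition~\ref{prop:classical} now gives the upper bound. It also gives the
lower bound, since a propositional variable $p$ can be simulated by $\E(x_p = 0)$ with a variable $x_p$
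of its own.
\end{proof}

\section{\texorpdfstring{\CTLZ}{CTL(Z)} and Tree Constraint Automata}
\label{sec:fragments}

The two \exptime upper bounds of~\cite{DQ25} follow from the shape of $\psi^*$. Nothing in this section
is needed for Theorem~\ref{thm:main}.

The logic \CTLZ is built like \CTL, with the Boolean connectives and $\E\X$, $\A\X$, $\E\mathsf{U}$,
$\A\mathsf{U}$, $\E\mathsf{R}$, $\A\mathsf{R}$, from the formulae $\E\Theta$ and $\A\Theta$ for
constraints $\Theta$. A \emph{Rabin formula} is a formula
\[
\neg\E \bigwedge_{k=1}^n (\G\F \alpha_k \rightarrow \G\F \beta_k) \qquad (n \geq 1),
\]
where the $\alpha_k$ and $\beta_k$ are constraints or, in the propositional case, Boolean formulae.
We use two further classical facts: satisfiability for the propositional $\mu$-calculus is in
\exptime~\cite{EJ99}, and its satisfiable formulae have finite models~\cite{Koz88}. The next lemma is
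standard, and its fixpoint formula is a variant of one of Emerson and Lei~\cite{EL86}.

\begin{lem}
\label{lem:fair}
Satisfiability of conjunctions of propositional \CTL formulae and propositional Rabin formulae is in
\exptime.
\end{lem}

\begin{proof}
On finite structures, $\E \bigwedge_k (\G\F \alpha_k \rightarrow \G\F \beta_k)$ is equivalent to
\[
\E\F\; \nu Z. \bigwedge_k \Big( (\neg\alpha_k \wedge \E\X Z) \vee \E\X\, \E\big(Z \U (Z \wedge \beta_k)\big) \Big).
\]
Indeed, the worlds that a witnessing path visits infinitely often form a post-fixpoint. Conversely,
every world of the greatest fixpoint has a successor in it. A bottom strongly connected component of the
subgraph it induces meets $\beta_k$ whenever it meets $\alpha_k$, and a path that visits all of such a
component infinitely often is a witness.

With the usual fixpoint definitions of the \CTL connectives, and the conjunct $\A\G\,\E\X\top$ for
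totality, we get in polynomial time a $\mu$-calculus formula with the same finite models as the given
conjunction. Both \CTLS and the $\mu$-calculus have the finite model property, so the two formulae are
equisatisfiable.
\end{proof}

\begin{prop}
\label{prop:fair}
Satisfiability of conjunctions of \CTLZ formulae and Rabin formulae is in \exptime.
\end{prop}

\begin{proof}
The first step of Proposition~\ref{prop:normal} replaces constraints by constraints, and adds a conjunct
$\A\G\Theta$, which is equivalent to the \CTLZ formula $\A\G\,\A\Theta$. The second step turns every
constraint into a formula equivalent to $\X^N \theta$, with $\theta$ Boolean. We rewrite $\E\X^N\theta$
as $(\E\X)^N\theta$, $\A\X^N\theta$ as $(\A\X)^N\theta$, and $\G\F\X^N\theta$ as $\G\F\theta$. The
conjunct $\A\G(\Ord \wedge \Copy \wedge \Up \wedge \Low)$ is in \CTL. Finally, each conjunct
$\A(\F\G\alpha \rightarrow \F\G\beta)$ of $\Stab$ is equivalent to the Rabin formula
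$\neg\E\big((\G\F\neg\alpha \rightarrow \G\F\bot) \wedge (\G\F\top \rightarrow \G\F\neg\beta)\big)$.
So Lemma~\ref{lem:fair} applies to $\psi^*$.
\end{proof}

A \emph{Rabin tree constraint automaton}~\cite{DQ25} of degree $D$ has a finite set $Q$ of locations, a
set $Q_{\mathrm{in}} \subseteq Q$, a set $F$ of pairs of subsets of $Q$, and a finite set $\delta$ of
transitions. A transition $\tau$ consists of a source location, a letter, and pairs
$(\Theta^\tau_i,q^\tau_i)$ for $i \in [0,D-1]$, where $q^\tau_i \in Q$ and $\Theta^\tau_i$ is a
constraint over terms $x$ and $\X x$. Its language is nonempty iff the full $D$-ary tree can be labelled
with transitions and integer valuations so that the following hold. The source at the root is in
$Q_{\mathrm{in}}$. If a node carries $\tau$, then its $i$th child has source $q^\tau_i$, and the edge to
this child satisfies $\Theta^\tau_i$. On every branch, for some $(L,U) \in F$, the source is infinitely
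often in $L$ and only finitely often in $U$. B\"uchi acceptance is the case $F = \{(L,\emptyset)\}$.

\begin{cor}
\SAT{\CTLZ} is \exptime-complete, and the nonemptiness problem for Rabin tree constraint automata is in
\exptime.
\end{cor}

\begin{proof}
For \CTLZ, the upper bound is a case of Proposition~\ref{prop:fair}, and the lower bound is that of
\CTL~\cite{FL79,EH85}. Now take an automaton, with $F \neq \emptyset$ since otherwise its language is
empty. Identify its transitions with distinct integers, and let $s$ be a fresh variable. For
$P \subseteq Q$, let $s \in P$ abbreviate the disjunction of the constraints $s = \tau$ over the
transitions $\tau$ with source in $P$, and likewise for $\X s$. Consider
\begin{multline*}
\E(s \in Q_{\mathrm{in}}) \;\wedge\;
\A\G \bigvee_{\tau \in \delta} \bigwedge_{i=0}^{D-1}
 \E\big( s = \tau \wedge \Theta^\tau_i \wedge \X s \in \{q^\tau_i\} \big) \\
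\wedge\; \neg\E \bigwedge_{(L,U) \in F} \big( \G\F(s \in L) \rightarrow \G\F(s \in U) \big).
\end{multline*}
A labelled tree as above is a model of this formula. Conversely, from a model we get such a tree by
starting at the root and repeatedly choosing a witnessing successor for each $i$. So
Proposition~\ref{prop:fair} decides nonemptiness.
\end{proof}

\section{Related Work}
\label{sec:related}

\subsection{Conditions on Chains}

Replacing values by their order types is standard~\cite{BC02,DD07,Gas09}, and so are registers for past
values, which also give the simple form of~\cite{DQ25}. Demri and D'Souza~\cite{DD07} found that a
locally consistent, ultimately periodic sequence of order types has an integer realisation exactly when
it has no infinite strict chain bounded by a chain in the opposite direction. Constants were added
in~\cite{DG08}. Labai, Ortiz and \v{S}imkus~\cite{LOS20} carried the condition over to regular trees, and
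Demri and Quaas~\cite{DQ25} corrected its treatment of constants. Our requirement on nested intervals is
this condition, and our use of a finite model corresponds to their use of a regular tree.

There are two differences. First, in~\cite{LOS20,DQ25}, and in the work of Bhaskar and Praveen on
realizability~\cite{BP22}, the condition is checked by complementing an automaton that guesses the
chains. Here it is part of the formula, thanks to the trackers. We have not seen this device elsewhere,
although letting the earlier of two competitors keep a value recalls the merging rule in Safra's
construction~\cite{Saf88}. Second, \cite[Section~8]{DQ25} defines integer values from the longest chains
in the whole tree, and must therefore straighten chains that change direction many times.
Lemma~\ref{lem:sound} only looks from a node to its children.

\subsection{Choosing Integer Values}

Exibard, Filiot and Khalimov~\cite{EFK21} turn finite-memory strategies in register games into
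strategies over the natural numbers by keeping exponentially large gaps between registers.
Lemmas~\ref{lem:gaps} and~\ref{lem:sound} use that idea. Their bound comes from the depth of two-way
chains and a Ramsey argument, whereas our exponent counts strict edges in a finite graph. The extension
step in Lemma~\ref{lem:sound} is the usual backtrack-free way of solving difference constraints, see
Dechter, Meiri and Pearl~\cite{DMP91}.

For linear time, Bersani et al.~\cite{BFM12} avoid automata by a bounded search for ultimately periodic
models. The recent work of Demri and Gu~\cite{DG26} on description logics gives a direct treatment of
domains such as $\Rat$, and relies on~\cite{DQ25} for the integers.

\section{Concluding Remarks}

The \twoexptime upper bound for \CTLSZ reduces to the one for \CTLS by adding order axioms, greedy
trackers and quadratically many fairness conditions. All work on $\omega$-automata is thereby left to
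the propositional theory, and any decision procedure for \CTLS can be used unchanged for \CTLSZ.
For tree constraint automata, \cite{DQ25} also gives a finer bound that is polynomial in the number of
locations when the other parameters are fixed. The encoding of Section~\ref{sec:fragments} does not give
that refinement, which our proof of Theorem~\ref{thm:main} does not need.

\end{document}
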